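\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\br}[1]{[\![#1]\!]}

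\title[Khovanov homology of next-to-minimal rank]{Classification of links with Khovanov homology of next-to-minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie and Zhang proved that the Khovanov homology of an $n$-component link over $\bZ/2$ has rank greater than $2^n$ unless the link is a forest of unknots. We show that the rank is then at least $3\cdot 2^{n-1}$, which is optimal for every $n\ge 3$. Equality holds exactly for five cables of the Hopf link, their mirror images, and the links obtained from these by adding meridians and split unknots. All remaining links have rank at least $13\cdot 2^{n-3}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L\subset S^3$ be a link with $n$ components, and let $\Kh(L)$ be its Khovanov homology \cite{Kho} with coefficients in $\bF=\bZ/2$. Evaluating the Jones polynomial at $1$ shows that $\dim\Kh(L)\ge 2^n$.

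There are two simple ways of adding a component to a link: one can add a split unknot, or a small meridian of an existing component. Both double the rank of Khovanov homology. We call $L$ an \emph{extension} of $L_0$ if it is obtained from $L_0$ by a finite, possibly empty, sequence of these operations. The extensions of the unknot are known as \emph{forests of unknots}. Answering a question of Batson and Seed \cite[Question 7.2]{BaSe}, Xie and Zhang proved the following result.

\begin{Theorem}[\cite{XZ}]\label{thm_XZ}
An $n$-component link $L$ satisfies $\dim \Kh(L)=2^n$ if and only if it is a forest of unknots.
\end{Theorem}

Combined with a parity argument, Theorem \ref{thm_XZ} gives $\dim\Kh(L)\ge 2^n+4$ for all other links. We show that the true gap grows exponentially with $n$, and we find all the links on its far side.

\begin{Definition}
For integers $r,s\ge1$ and $f,g\in\bZ$, let $H(r,s;f,g)$ be the link obtained from the Hopf link by replacing the first component with $r$ parallel copies in the framing $f$, and the second with $s$ parallel copies in the framing $g$. Let $\cE$ consist of the five unoriented links
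\begin{gather*}
H(2,1;1,0),\qquad H(2,2;0,0),\qquad H(2,2;1,0),\\
H(2,2;1,1),\qquad H(2,3;0,0)
\end{gather*}
and their mirror images.
\end{Definition}

The mirror image of $H(r,s;f,g)$ is $H(r,s;-f,-g)$, and $H(r,s;1,1)$ is the torus link $T(r+s,r+s)$. The first and fourth links in the list are $T(3,3)$ and $T(4,4)$. Our main result is the following.

\begin{Theorem}\label{thm_main}
Let $L$ be an $n$-component link which is not a forest of unknots.
\begin{enumerate}
\item We have $\dim\Kh(L)\ge 3\cdot 2^{n-1}$.
\item Equality holds if and only if $L$ is an extension of a link in $\cE$. In particular, the bound is attained for every $n\ge 3$.
\item If equality does not hold, then $\dim\Kh(L)\ge 13\cdot 2^{n-3}$.
\end{enumerate}
\end{Theorem}

Apart from Theorem \ref{thm_XZ}, the closest earlier classifications by rank concern links with few components:
\begin{enumerate}
\item \cite{KM} rank $2$ characterizes the unknot;
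\item \cite{BaSi} rank $6$ characterizes the trefoils;
\item \cite{XZsmall} up to mirror image, $T(2,4)$ is the only $2$-component link of rank $8$, and $T(3,3)$ is the only $3$-component link of rank $12$.
\end{enumerate}
Thus Theorem \ref{thm_main} was known for $n\le 3$. For larger $n$, we are not aware of an earlier general bound better than $2^n+4$.

An important step in \cite{XZ} is to show that the components of a link of minimal rank bound disks which meet the other components as few times as possible. We obtain the same conclusion whenever the rank is less than three times the minimum.

\begin{Theorem}\label{thm_disk}
Suppose $L=K_1\cup\cdots\cup K_n$ and $\dim\Kh(L)<3\cdot 2^n$. Then each $K_i$ bounds an embedded disk which meets every other component $K_j$ transversely in exactly $|\lk(K_i,K_j)|$ points.
\end{Theorem}

\begin{Corollary}\label{cor_forest}
Suppose an $n$-component link $L$ has the same linking numbers as a forest of unknots. Then either $L$ is a forest of unknots, or $\dim\Kh(L)\ge 3\cdot 2^n$.
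\end{Corollary}

The corollary applies, for example, to all links with vanishing linking numbers. The constant $3$ is optimal in both statements, as one sees by tying a trefoil into one component of a forest of unknots.

We follow \cite{XZ} in combining the Batson--Seed inequality with a Floer theory that detects the Thurston norm, and in organizing the argument by the graph of linking numbers. In place of instanton homology we use unoriented link Floer homology, which is related to Khovanov homology by the spectral sequence in Nahm's preprint \cite{Nahm}. The exponential gap comes from Proposition \ref{prop_exp}: if the Floer homology is non-zero in an Alexander grading that is not accounted for by any proper sublink, then its rank in that grading is exponentially large. This gives Theorem \ref{thm_disk}, and also a criterion for two components to be parallel. Cycles in the linking graph are then treated by a splitting of the Khovanov complex for a component that bounds a twice-punctured disk.

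Nahm's spectral sequence is constructed over $\bZ/2$, and we do not prove Theorem \ref{thm_main} over other fields. We also do not prove that the bound in Part (3) is optimal.

\section{Preliminaries on Khovanov homology}\label{sec_Kh}

Coefficients are in $\bF$ unless stated otherwise. For a link $L$ with $n$ components, put
$$\rho(L):=2^{-n}\dim\Kh(L)\ge 1.$$

For a link or tangle diagram $D$, let $\br{D}$ be the unnormalized Khovanov complex \cite{BN05}. We write $t$ and $q$ for the homological and quantum shifts, so that $\br{D}=(\br{D_0}\to tq\br{D_1})$ at each crossing. If $D$ is a diagram of $L$, let $H^{i,j}(D)$ be the homology of $\br{D}$, and let $w(D)$ be the signed number of crossings whose two strands lie on the same component. Define
$$
I_L(z):=z^{w(D)}\sum_{i,j}\dim H^{i,j}(D)\,z^{j-i},\qquad v:=z+z^{-1}.
$$
This is the Poincar\'e polynomial of $\Kh(L)$ for the grading $j-i-2\sum_{a<b}\lk(K_a,K_b)$. It is an invariant of the unoriented link, it equals $v$ for the unknot, and taking the mirror image replaces $z$ with $z^{-1}$. Inequalities between polynomials are understood coefficientwise.

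By \cite[Corollary 3.2.C]{Shu}, $\Kh(L)\cong q\Khr(L)\oplus q^{-1}\Khr(L)$, where $\Khr$ is the reduced homology for any base point. Hence $v$ divides $I_L$ in $\bZ[z,z^{-1}]$, and $\dim\Khr(L)=2^{n-1}\rho(L)$. The Euler characteristic of $\Khr(L)$ is $2^{n-1}$, so
\begin{equation}\label{eq_int}
\rho(L)\in 2^{2-n}\,\bZ\qquad\text{for } n\ge 2.
\end{equation}
By the K\"unneth formulas, $\rho$ is multiplicative under connected sum and disjoint union. In particular it is unchanged by extensions.

\begin{Theorem}[\cite{BaSe}]\label{thm_BS}
If $L$ is the union of disjoint sublinks $L'$ and $L''$, then $I_L\ge I_{L'}I_{L''}$. In particular, $\rho(L)\ge\rho(L')$.
\end{Theorem}

This is \cite[Theorem 1.1]{BaSe}, with weight $0$ on $L'$ and weight $1$ on $L''$. No grading shift appears in our normalization: the deformed differential lowers $j-i$ by one, and changing a crossing between $L'$ and $L''$ changes neither $w(D)$ nor the value of $j-i$ on a generator (see \cite[Section 2]{BaSe}).

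Theorem \ref{thm_XZ} will only be needed for $n=2$. Together with \eqref{eq_int} and Theorem \ref{thm_BS}, that case gives the following.

\begin{Lemma}\label{lem_lk}
If $\rho(L)<2$, then any two components of $L$ form an unlink or a Hopf link. \qed
\end{Lemma}

When all linking numbers of $L$ lie in $\{0,\pm1\}$, the \emph{linking graph} of $L$ has a vertex for each component and an edge for each pair with non-zero linking number. The \emph{sign} of a cycle in this graph is the product of the linking numbers along its edges. It does not depend on the orientation of $L$.

\section{Unoriented link Floer homology}\label{sec_Floer}

\subsection{The link Floer complex}
Let $L=K_1\cup\cdots\cup K_n$ be oriented. A Heegaard diagram with two base points $w_i,z_i$ on each $K_i$ defines the link Floer complex $\cC(L)$. It is a finitely generated free complex over $\bF[U_1,V_1,\dots,U_n,V_n]$, in which a holomorphic disk is weighted by $\prod_i U_i^{n_{w_i}}V_i^{n_{z_i}}$. The differential preserves the Alexander gradings $A_1,\dots,A_n$. The variables $U_i$ and $V_i$ change $A_i$ by $-1$ and $+1$ respectively, and preserve the other Alexander gradings. There is also a grading $\delta$ for which the differential and all the variables have degree $-1$.

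We use two standard properties of this complex; see \cite{OS-HFL,MO,Zem}.
\begin{itemize}
\item[(F1)] The multiplications by $U_iV_i$ and $U_jV_j$ are homotopic as module maps.
\item[(F2)] Suppose $n\ge2$. Over the polynomial ring in the variables with index $i\neq j$, both $\cC(L)/(U_j-1)$ and $\cC(L)/(V_j-1)$ are homotopy equivalent to $\cC(L-K_j)$. One of these equivalences shifts each $A_i$ by $\frac12\lk(K_i,K_j)$, and the other shifts each $A_i$ by $-\frac12\lk(K_i,K_j)$.
\end{itemize}
Property (F2) holds because erasing one base point of $K_j$ leaves a diagram for $L-K_j$ with a free base point.

Setting all the variables equal to zero gives the link Floer homology $\HFL(L)$. Its \emph{support}, the set of Alexander multi-gradings in which it is non-zero, is symmetric about the origin \cite{OS-HFL}.

\begin{Theorem}[{\cite[Theorem 1.1]{OS-norm}}]\label{thm_norm}
Suppose no component of $L$ is a split unknot. Let $\phi\in H^1(S^3-L;\bZ)$ take the value $c_i$ on the meridian of $K_i$, and let $x(\phi)$ be its Thurston norm. Then
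$$
x(\phi)+\sum_i|c_i|=2\max\Big|\sum_i c_ia_i\Big|,
$$
where $(a_1,\dots,a_n)$ ranges over the support of $\HFL(L)$.
\end{Theorem}

For a non-empty set $S\subset\{1,\dots,n\}$, define
$$
C(L,S):=\cC(L)\big/\big(U_i,\,V_i\ \text{ for } i\in S;\ \ U_j+V_j\ \text{ for } j\notin S\big).
$$
This is a free complex over $\bF[X_j: j\notin S]$, where $X_j$ is the common image of $U_j$ and $V_j$. Let $\cH(L,S)$ be its homology, and let $\cH(L,S;\ba)$ be the summand where $(A_i)_{i\in S}$ equals $\ba$. By (F1), each $X_j^2$ acts as zero on $\cH(L,S)$, so this space is finite dimensional. For $j\notin S$ we have an exact sequence
\begin{equation}\label{eq_ses}
0\to C(L,S)\xrightarrow{X_j}C(L,S)\to C(L,S\cup\{j\})\to 0.
\end{equation}
Since $X_j$ is nilpotent on homology, it follows that
\begin{equation}\label{eq_support}
\cH(L,S;\ba)\neq0\iff \cH(L,S\cup\{j\};\ba,b)\ne 0\text{ for some }b.
\end{equation}
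Therefore the support of $\cH(L,S)$ is the coordinate projection of the support of $\HFL(L)$. In particular, it is symmetric.

The group $\cH(L,\{i\})$ is the reduced unoriented link Floer homology of \cite{Nahm}, denoted there by $\widetilde{HFL'}$, with the distinguished point on $K_i$. It is a variant of a construction of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. Nahm constructs a spectral sequence converging to it from the reduced Khovanov homology of the mirror image of $L$, which yields the following bound.

\begin{Theorem}[{\cite[Theorem 1.2 and Corollary 1.4]{Nahm}}]\label{thm_Nahm}
For every $i$, we have
$$\dim\cH(L,\{i\})\le\dim\Khr(L)=2^{n-1}\rho(L).$$
\end{Theorem}

\subsection{An exponential lower bound}
For $j\notin S$, let $\lambda_j:=\frac12(\lk(K_i,K_j))_{i\in S}$, and put
$$
r_j(L,S;\ba):=\dim\cH(L-K_j,S;\ba+\lambda_j)+\dim\cH(L-K_j,S;\ba-\lambda_j).
$$
The first part of the next lemma is a counterpart of the graded rank inequality for annular instanton homology in \cite{XZ}. For other rank bounds derived from the Alexander multi-grading, see \cite{BD}.

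\begin{Lemma}\label{lem_double}
Let $j\notin S$.
\begin{enumerate}
\item We have $\dim\cH(L,S;\ba)\ge r_j(L,S;\ba)$.
\item If $r_j(L,S;\ba)=0$ and $\cH(L,S;\ba)\ne0$, then there exists $b$ such that
$$\dim\cH(L,S;\ba)\ge 2\dim\cH(L,S\cup\{j\};\ba,b)>0.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $U=U_j$, $V=V_j$ and $W=U+V$. Impose on $\cC(L)$ all the relations defining $C(L,S)$ except $W=0$. Let $C$ be the summand of the resulting complex in grading $\ba$, and let $M$ be its homology. The complex $C$ is free over $\bF[U,V]$ and is graded by $A_j$ and $\delta$. The homology of $C/W$ is $\cH(L,S;\ba)$, hence
\begin{equation}\label{eq_kercoker}
\dim\cH(L,S;\ba)=\dim\ker(W|_M)+\dim\coker(W|_M).
\end{equation}

By (F1), $M$ is annihilated by $UV$ and by $X_k^2$ for all $k\notin S\cup\{j\}$. Thus $M$ is finitely generated over $\bF[U,V]/(UV)$, and therefore over $\bF[W]$. As it is $\delta$-graded, it is a direct sum of modules of the form $\bF[W]$ and $\bF[W]/(W^m)$. The number of free summands is the dimension of
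$$
M/(W-1)M\cong M/(U-1)M\oplus M/(V-1)M,
$$
where the isomorphism uses $UV=0$. Because of the grading, $U-1$ and $V-1$ are injective on $M$. The two summands on the right are therefore the homologies of $C/(U-1)$ and $C/(V-1)$. By (F2), the number of free summands of $M$ equals $r_j(L,S;\ba)$. Part (1) now follows from \eqref{eq_kercoker}.

Under the assumptions of Part (2), $M$ is non-zero and finite dimensional. Let $M_\beta$ be its non-zero summand of largest $A_j$-degree $\beta$, and let
$$N:=M_\beta\oplus UM_\beta\oplus U^2M_\beta\oplus\cdots\subset M.$$
Since $VM_\beta=0$ and $UV=0$, the operator $V$ vanishes on $N$. Hence $W$ preserves $N$ and acts on it as $U$, with cokernel $M_\beta$. An endomorphism of a finite dimensional space has kernel and cokernel of equal dimension. Applying this to $N$ and then to $M$, we obtain from \eqref{eq_kercoker} that
$$\dim\cH(L,S;\ba)=2\dim\ker(W|_M)\ge2\dim\ker(W|_N)=2\dim M_\beta.$$
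Finally, the long exact sequence for multiplication by $V$ on $C$ shows that the homology of $C/V$ is isomorphic to $M_\beta$ in $A_j$-degree $\beta+1$, and is zero in degree $\beta+2$. The long exact sequence for multiplication by $U$ on $C/V$ then gives $\cH(L,S\cup\{j\};\ba,\beta+1)\cong M_\beta$.
\end{proof}

\begin{Proposition}\label{prop_exp}
Suppose $\cH(L,S;\ba)\neq0$, and $r_j(L,S;\ba)=0$ for every $j\notin S$. Then $\dim\cH(L,S;\ba)\ge 2^{n-|S|}$.
\end{Proposition}

\begin{proof}
We use induction on $n-|S|$, the case $n=|S|$ being trivial. Choose $j\notin S$, and let $b$ be given by Lemma \ref{lem_double}(2). For $k\notin S\cup\{j\}$, applying \eqref{eq_support} to $L-K_k$ shows that $r_k(L,S\cup\{j\};\ba,b)=0$. By induction, $\cH(L,S\cup\{j\};\ba,b)$ has dimension at least $2^{n-|S|-1}$, and the result follows.
\end{proof}

\section{Topological properties from link Floer homology}\label{sec_top}

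In the two applications of Theorem \ref{thm_norm} below, we may assume that no component of $L$ is a split unknot. Indeed, such components can be deleted without changing $\rho$, and put back afterwards away from the surface that we construct. We also recall that a norm-minimizing surface in a link exterior can be chosen without closed components, and so that it meets each boundary torus in a (possibly empty) family of coherently oriented parallel essential curves. We always make such a choice.

\subsection{Seifert disks}

\begin{proof}[Proof of Theorem \ref{thm_disk}]
We may take $i=1$. Put $l_j=\lk(K_1,K_j)$. For a sublink $L'$ containing $K_1$, let $d(L')$ be the sum of $|l_j|$ over the components $K_j$ of $L'-K_1$. We claim that, for every such $L'$,
\begin{equation}\label{eq_claim}
\cH(L',\{1\};a)=0\quad\text{whenever } |a|>d(L')/2.
\end{equation}

Suppose not. Let $L'$ be a minimal sublink for which \eqref{eq_claim} fails, let $m$ be its number of components, and suppose it fails at $a$. By symmetry it also fails at $-a$. For each component $K_j$ of $L'-K_1$ we have $|a\pm l_j/2|>d(L'-K_j)/2$, so minimality gives $r_j(L',\{1\};\pm a)=0$. By Proposition \ref{prop_exp}, each of the gradings $a$ and $-a$ contributes at least $2^{m-1}$ to $\dim\cH(L',\{1\})$.

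The group $\cH(K_1,\{1\};0)=\HFK(K_1,0)$ is non-zero, because the constant term of the symmetrized Alexander polynomial is odd. Repeated use of Lemma \ref{lem_double}(1) then gives
$$
\sum_b\dim\cH(L',\{1\};b)\,T^b\ \ge\prod_{K_j\subset L'-K_1}\big(T^{l_j/2}+T^{-l_j/2}\big).
$$
So the gradings $|b|\le d(L')/2$ contribute at least another $2^{m-1}$. By Theorems \ref{thm_BS} and \ref{thm_Nahm} we get $\rho(L)\ge\rho(L')\ge3$, contrary to the assumption. This proves \eqref{eq_claim}.

Let $d=d(L)$, and let $\phi$ be the class with $c_1=1$ and all other $c_j=0$. Theorem \ref{thm_norm} and \eqref{eq_claim} give $x(\phi)\le d-1$. The boundary of a norm-minimizing surface consists of one longitude of $K_1$ and $|l_j|$ meridians of each other $K_j$. Let $\Sigma$ be the component containing the longitude. Capping off its meridians gives a Seifert surface of $K_1$, which has to meet each $K_j$ at least $|l_j|$ times. Hence $\Sigma$ contains all $d$ meridians, and
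$$2g(\Sigma)+d-1=-\chi(\Sigma)\le x(\phi)\le d-1.$$
So the Seifert surface is a disk, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_forest}]
Suppose $\rho(L)<3$. The linking graph of $L$ is a forest, so it has a vertex of degree at most $1$. By Theorem \ref{thm_disk}, the corresponding component $K$ is a split unknot or a meridian of another component. If $n>1$, then $L$ is an extension of $L-K$, and we conclude by induction on $n$.
\end{proof}

\subsection{Parallel components}

\begin{Proposition}\label{prop_parallel}
Let $L=K_1\cup\cdots\cup K_n$ be an oriented link with $\rho(L)<2$. Suppose $\lk(K_1,K_j)=\lk(K_2,K_j)$ for all $j\ge3$, and $K_1$ has non-zero linking number with some component. Then $K_1\cup(-K_2)$ is the oriented boundary of an embedded annulus disjoint from the other components.
\end{Proposition}

\begin{proof}
Let $S=\{1,2\}$. For a sublink $L'$ containing $K_1\cup K_2$, let $h_{L'}(m)$ be the dimension of the summand of $\cH(L',S)$ on which $A_1-A_2=m$. Since $A_i$ takes values in $\bZ+\frac12\lk(K_i,L'-K_i)$, only integers $m$ occur. By symmetry, $h_{L'}(m)\neq0$ implies $h_{L'}(-m)\ne0$. The two coordinates of each $\lambda_j$ are equal, so Lemma \ref{lem_double}(1) gives
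\begin{equation}\label{eq_h}
h_{L'}(m)\ge2h_{L'-K_j}(m)\qquad (j\ge3).
\end{equation}

We make three observations.
\begin{enumerate}
\item[(a)] If $h_L(m)\ne0$, then $h_L(m)\ge2^{n-2}$. Indeed, let $L'$ be minimal with $h_{L'}(m)\neq0$, and let $k$ be its number of components. Proposition \ref{prop_exp} gives $h_{L'}(m)\ge2^{k-2}$, and we apply \eqref{eq_h} $n-k$ times.
\item[(b)] We have $h_L(0)\ge2^{n-1}$. Indeed, $K_1\cup K_2$ is an unlink or a Hopf link by Lemma \ref{lem_lk}, and $h_{K_1\cup K_2}(0)=2$ in both cases.
\item[(c)] We have $h_L(1)+h_L(-1)\ge2^{n-1}$. Indeed, either $K_1\cup K_2$ is a Hopf link, or by Corollary \ref{cor_forest} there is a sublink which is a connected sum of two Hopf links with end components $K_1$ and $K_2$. In both cases the K\"unneth formula for $\HFL$ shows that $(A_1,A_2)$ takes all four values $(\pm\frac12,\pm\frac12)$ on this sublink. Now use \eqref{eq_h} and (a).
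\end{enumerate}

The complex $C(L,\{1\})$ splits into two summands according to the parity of $A_1-A_2$, and $X_2$ maps each summand into the other. So \eqref{eq_ses} splits into two exact sequences, each involving both summands once. For $\epsilon\in\{0,1\}$, these sequences and Theorem \ref{thm_Nahm} give
$$
\sum_{m\equiv\epsilon\ (\mathrm{mod}\ 2)}h_L(m)\le\dim\cH(L,\{1\})<2^n.
$$
By (b) and (c), the terms with $|m|\le1$ contribute at least $2^{n-1}$ to either sum. If $h_L(m)\ne0$ for some $|m|\ge2$, then by (a) the terms $\pm m$ would contribute another $2^{n-1}$ to one of the sums. Hence $h_L(m)=0$ for $|m|\ge 2$.

Let $\phi$ be the class with $c_1=1$, $c_2=-1$ and all other $c_j=0$. Theorem \ref{thm_norm} gives $x(\phi)=0$. For $j\ge3$, the class $\phi$ vanishes on the boundary torus around $K_j$. The boundary of a norm-minimizing surface therefore consists of two curves, which are longitudes of $K_1$ and $-K_2$ in some framings. The surface is an annulus or a pair of disks, and the latter is impossible because $K_1$ has a non-zero linking number.
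\end{proof}

\begin{Corollary}\label{cor_cable}
Let $L$ be an oriented link with $\rho(L)<2$, whose components are divided into two families of sizes $r,s\ge1$. Suppose the linking number of two components is $f$ within the first family, $g$ within the second, and $1$ between the families. Then $L$ is isotopic to $H(r,s;f,g)$, with the two families as the two cables.
\end{Corollary}

\begin{proof}
If $r=s=1$, this is Lemma \ref{lem_lk}. Otherwise we may assume that the first family contains two components $K_1,K_2$. By Proposition \ref{prop_parallel}, $L$ is obtained from $L-K_2$ by adding a parallel copy of $K_1$, and the framing must be $\lk(K_1,K_2)=f$. The result follows by induction on $r+s$.
\end{proof}

\section{Twice-punctured disks}\label{sec_belt}

This section proves Part (1) of Theorem \ref{thm_main}. The next proposition is a calculation for the $(2,-2)$-pretzel tangle by Bar-Natan's method of delooping and cancellation \cite{BN07}. It is similar to the calculation for the $(2,-3)$-pretzel tangle in \cite{KWZ}, and is likely familiar in that setting.

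\begin{Proposition}\label{prop_belt}
Suppose a component $K$ of $L$ bounds a disk which meets $L-K$ transversely in two points. Let $L_+$ and $L_-$ be obtained from $L-K$ by a right-handed and a left-handed full twist along this disk. Then
$$\rho(L)=\tfrac12\big(\rho(L_+)+\rho(L_-)\big).$$
If the two points lie on different components, then $I_L=z^{-1}I_{L_+}+zI_{L_-}$.
\end{Proposition}

\begin{proof}
We work in the dotted cobordism category over $\bF$. Let $\sI$ be the tangle with two vertical arcs, and $\sE$ the tangle with two horizontal arcs. Let $s$ denote the saddle between them in either direction, and let $\eta:\sE\to\sE$ be the sum of the dots on the two arcs. For the generator $\sigma$ of the $2$-strand braid group, we have the standard equivalences
$$
\br{\sigma^2}\simeq\big(\sI\xrightarrow{s}tq\,\sE\xrightarrow{\eta}t^2q^3\sE\big),\qquad
\br{\sigma^{-2}}\simeq\big(q^{-1}\sE\xrightarrow{\eta}tq\,\sE\xrightarrow{s}t^2q^2\sI\big).
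$$
In a neighborhood of the disk, $L$ is the tangle $B$ consisting of two vertical strands encircled by $K$. This tangle is obtained by placing $\sigma^2$ and $\sigma^{-2}$ side by side and joining the adjacent ends. Omitting the shifts, $\br{B}$ is therefore equivalent to the total complex of
$$
\begin{CD}
\sI @>0>> \sI @>\Delta>> \sI\sqcup\bigcirc\\
@VsVV @VsVV @VVmV\\
\sE @>\eta>> \sE @>s>> \sI\\
@V\eta VV @V\eta VV @VV0V\\
\sE @>\eta>> \sE @>s>> \sI
\end{CD}
$$
where $\Delta$ splits the circle off the right arc and $m$ merges it with the left arc.

Delooping replaces $\sI\sqcup\bigcirc$ with two copies $\sI_1\oplus\sI_X$ of $\sI$, according to the label on the circle. The restriction of $m$ to $\sI_1$ is the identity, and so is the component of $\Delta$ in $\sI_X$. Cancel these two isomorphisms. No new arrows appear, since no other arrow leaves $\sI_1$ or enters $\sI_X$. With the shifts restored, what remains is
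$$
q^{-1}\sI\xrightarrow{\ s\ }t\,\sE\xrightarrow{\binom{\eta}{\eta}}t^2q^2(\sE\oplus\sE)\xrightarrow{(\eta\ \eta)}t^3q^4\sE\xrightarrow{\ s\ }t^4q^5\sI.
$$
Write the middle term as the direct sum of the diagonal and the first factor. The incoming map lands in the diagonal, and the outgoing map vanishes on it. Hence
$$\br{B}\simeq q^{-1}\br{\sigma^2}\oplus t^2q^3\br{\sigma^{-2}}.$$
Gluing in the rest of the diagram gives the first formula. If the two strands lie on different components, then $w(D)$ is the same for the three diagrams, and the second formula follows.
\end{proof}

If the disk meets two different components $K_a$ and $K_b$, then the twists replace their linking number $l$ with $l+1$ and $l-1$, in some order. The other linking numbers of $L-K$ do not change.

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
Suppose $L$ is not a forest of unknots and $\rho(L)<\frac32$, and choose such a link with $n$ minimal. By Lemma \ref{lem_lk} and Corollary \ref{cor_forest}, its linking graph is defined and contains a cycle. By Theorem \ref{thm_BS} and minimality, every proper sublink is a forest of unknots. So the linking graph is a cycle of length $n\ge3$.

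By Theorem \ref{thm_disk}, any component of $L$ bounds a disk which meets each of its two neighbors once and misses the rest. Apply Proposition \ref{prop_belt} to this disk. If $n=3$, then one of $L_\pm$ has linking number $\pm2$, and Lemma \ref{lem_lk} gives $\rho(L)\ge\frac12(2+1)$. If $n\ge4$, then the linking graphs of $L_\pm$ are cycles of length $n-1$, so $\rho(L_\pm)\ge\frac32$ by minimality. Both cases contradict $\rho(L)<\frac32$.
\end{proof}

\section{Cables of the Hopf link}\label{sec_cables}

\subsection{The links in $\cE$}

\begin{Lemma}\label{lem_E}
Every $L\in\cE$ has $\rho(L)=\frac32$.
\end{Lemma}

\begin{proof}
Put $p_s(f)=\rho(H(2,s;f,0))$ for $s\ge1$, and
$$p_0(f)=\rho(T(2,2f))=\max(1,|f|).$$
Proposition \ref{prop_belt} gives $2p_s(f)=p_{s-1}(f+1)+p_{s-1}(f-1)$. Hence
\begin{align*}
p_1(1)&=\tfrac12(2+1), & p_2(0)&=\tfrac14(2+2\cdot1+2),\\
p_2(1)&=\tfrac14(3+2\cdot1+1), & p_3(0)&=\tfrac18(3+3\cdot1+3\cdot1+3),
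\end{align*}
and all four numbers equal $\frac32$.

It remains to consider $T(4,4)$, the closure of the full twist $\theta=(\sigma_1\sigma_2\sigma_3)^4$. Let $e_k$ be the $1$-resolution of $\sigma_k$. As in \cite{Sto}, apply the skein exact sequence to the last three crossings in turn, starting from the end. The final $0$-resolution is $T(3,4)$, whose Khovanov homology over $\bF$ has dimension $10$. The three $1$-resolutions are the closures of $\theta\tau$ for
$$\tau=\sigma_3^{-1}e_3,\qquad \sigma_3^{-1}\sigma_2^{-1}e_2,\qquad\sigma_3^{-1}\sigma_2^{-1}\sigma_1^{-1}e_1.$$
In the solid torus, the closures of these tangles $\tau$ are respectively the closed trivial $2$-braid together with a split unknot, the closed trivial $2$-braid, and the closed $2$-braid $\sigma^{-1}$. Inserting $\theta$ applies a full twist to the solid torus. So the $1$-resolutions are a Hopf link with a split unknot, a Hopf link, and an unknot. Therefore
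$$\dim\Kh(T(4,4))\le10+8+4+2=24,$$
and equality holds by Theorem \ref{thm_main}(1).
\end{proof}

The Khovanov homology of $T(2,4)$ gives $I_{T(2,4)}=v^2+v(z^2+z^3)$. From the second formula in Proposition \ref{prop_belt} we obtain
\begin{align}
I_{H(2,1;\pm1,0)}&=v^3+v(z^{\pm1}+z^{\pm2}),\label{eq_I3}\\
I_{H(2,2;0,0)}&=v^4+v(v+2).\label{eq_I4}
\end{align}

\subsection{Three larger cables}
Three more cables will arise in Section \ref{sec_class}, and we need to show that their ranks are too large.

For $f,g\in\{0,1\}$, let $D(r,s;f,g)$ be the following diagram of $H(r,s;f,g)$. Take the blackboard cable of the $2$-crossing diagram of the Hopf link, which has $2rs$ crossings. Insert a box in each cable, and fill the boxes with $f$ and $g$ positive full twists respectively. This diagram has $w(D)=0$, and it can be oriented so that all its crossings are positive.

Let $\langle D\rangle=\sum(-1)^iq^j\dim H^{i,j}(D)$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. Define $m_{r,a}$ by $[2]^r=\sum_{a\ge1} m_{r,a}[a]$. Decomposing the two cables into Jones--Wenzl projectors, and using the usual formulas for the colored Hopf link and the twist coefficients \cite[Chapters 13 and 14]{Lic}, we have
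\begin{equation}\label{eq_Jones}
\langle D(r,s;f,g)\rangle=q^{rs}\sum_{a,b}m_{r,a}m_{s,b}\;q^{\frac f2((r+1)^2-a^2)+\frac g2((s+1)^2-b^2)}\,[ab].
\end{equation}

Call a crossingless tangle in a box a \emph{turnback} if it has an arc joining two adjacent points at the same end of the box. The complex of the full twist on $k=2$ or $3$ strands is equivalent, over any coefficient ring, to a complex consisting of the identity tangle in degree $0$ and of turnbacks in degrees $1,\dots,2k-2$. This is clear for $k=2$. For $k=3$, write the full twist as $(\sigma_1\sigma_2\sigma_1)^2$. The $1$-resolution $e_1\sigma_2\sigma_1$ becomes crossingless after one Reidemeister II move, so $\br{\sigma_1\sigma_2\sigma_1}$ reduces to the identity in degree $0$ and turnbacks in degrees $1$ and $2$.

Now fill both boxes with crossingless tangles, and suppose the first one is a turnback. Pulling its arc along the cable performs $2s$ Reidemeister II moves. Each move removes two crossings and accounts for a shift by $tq$. The homology of this diagram is therefore supported in degrees
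\begin{equation}\label{eq_range}
2s\le i\le 2rs-2s.
\end{equation}
If the second tangle is a turnback, the same holds with $r$ and $s$ exchanged.

\begin{Lemma}\label{lem_32}
For $g\in\{0,1\}$, we have $\rho(H(3,2;1,g))\ge\frac{13}8$.
\end{Lemma}

\begin{proof}
Let $L=H(3,2;1,g)$ and $D=D(3,2;1,g)$. Replace the twists by the complexes described above, and filter by the degrees in these complexes. The term with identity tangles in both boxes contributes only in degrees $i\le12$. By \eqref{eq_range}, the terms with a turnback in the first box alone contribute in degrees $i\le4+8$. The terms with a turnback in the second box contribute in degrees $i\le4+2+6$. Hence $H^{i,j}(D)=0$ for $i>12$.

By \eqref{eq_Jones},
$$\langle D\rangle=q^6\big([12]+q^{4g}[4]+2q^6[6]+2q^{6+4g}[2]\big),$$
in which $q^{17}$ has coefficient $3+2g$. So the coefficients of $I_L$ in degrees at least $17-12=5$ add up to at least $3$. On the other hand, $L$ contains $H(2,1;1,0)$, so Theorem \ref{thm_BS} and \eqref{eq_I3} give
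$$I_L\ge v^5+v^3(z+z^2).$$
The coefficients of the right-hand side in degrees at least $5$ add up to $2$, so the inequality is not an equality. Thus $\rho(L)>\frac32$, and the lemma follows from \eqref{eq_int}.
\end{proof}

\begin{Lemma}\label{lem_33}
We have $\rho(H(3,3;0,0))\ge\frac{13}8$.
\end{Lemma}

\begin{proof}
Let $L=H(3,3;0,0)$, $D=D(3,3;0,0)$ and $D'=D(3,3;1,1)$. After simplifying the twists in $\br{D'}$, the terms containing a turnback form a subcomplex with quotient $\br{D}$. By \eqref{eq_range}, the homology of this subcomplex lies in degrees $i\ge1+6$. Therefore
$$H^{i,j}(D;\bQ)\cong H^{i,j}(D';\bQ)\qquad\text{for } i\le5.$$

The diagram $D'$ is a positive diagram of $T(6,6)$ with $30$ crossings. Sto\v si\'c \cite{Sto} computed the Khovanov homology of torus links in degrees $i\le4$. For $T(6,6)$, the rational homology in this range has six generators, in bidegrees $(0,24)$, $(0,26)$, $(2,28)$, $(3,32)$, $(4,30)$, $(4,32)$. So the generators of $H^{i,j}(D;\bQ)$ with $i\le4$ lie in bidegrees
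$$(0,-6),\quad(0,-4),\quad(2,-2),\quad(3,2),\quad(4,0),\quad(4,2).$$
Four of them have $j-i$ even and at most $-4$.

By \eqref{eq_Jones}, $\langle D\rangle=q^9([16]+4[8]+4[4])$, in which $q^2$ has coefficient $5$. The contributions of $(3,2)$ and $(4,2)$ to this coefficient cancel. Hence there are at least five further generators with $j=2$ and with $i\ge6$ even. By the universal coefficient theorem, the coefficients of $I_L$ in even degrees at most $-4$ add up to at least $9$.

Since $L$ contains $H(2,2;0,0)$, Theorem \ref{thm_BS} and \eqref{eq_I4} show that
$$J:=I_L-(v^6+v^4+2v^3)$$
has non-negative coefficients. It is divisible by $v$, and it is invariant under $z\mapsto z^{-1}$ because $L$ is isotopic to its mirror image. The even-degree part $J_0$ of $J$ has the same three properties. The coefficients of $v^6+v^4$ in degrees at most $-4$ add up to $8$, so $J_0\ge z^k+z^{-k}$ for some even $k\ge4$. The polynomial $z^k+z^{-k}$ does not vanish at $\sqrt{-1}$, so it is not divisible by $v$. Hence the even number $J_0(1)$ is at least $4$.

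Finally, $I_L(-1)$ is the value of $\langle D\rangle$ at $q=-1$, which is $64$. This gives $J(-1)=0$, and so $J(1)=2J_0(1)\ge8$. We conclude that $\dim\Kh(L)\ge96+8=13\cdot2^3$.
\end{proof}

\section{The classification}\label{sec_class}

We first study the short cycles in the linking graph. By a \emph{square} we mean a $4$-cycle without chords.

\begin{Lemma}\label{lem_cycles}
Suppose $\rho(L)<2$, and let $G$ be the linking graph of $L$.
\begin{enumerate}
\item Every square in $G$ has sign $+1$.
\item If $\rho(L)=\frac32$ and $G$ contains a triangle, then $G$ contains no square, and all of its triangles have the same sign.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $L'$ be the sublink given by a square of sign $-1$. Orient it so that the linking numbers along the square are $1,1,1,-1$. By Hoste's formula \cite{Hos}, the Conway polynomial of $L'$ has the form $y^3(a_0+a_1y^2+\cdots)$, where $\pm a_0$ is the sum, over the spanning trees of the linking graph, of the product of the linking numbers along the tree. Here $a_0=\pm2$. Setting $y=2\sqrt{-1}$, we get
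$$\dim\Khr(L')\ge\det(L')=8\,|a_0-4a_1+16a_2-\cdots|\ge16.$$
Thus $\rho(L)\ge\rho(L')\ge2$, a contradiction.

(2) By Corollary \ref{cor_cable}, applied with suitable orientations, a triangle of sign $\pm1$ gives a sublink $H(2,1;\pm1,0)$. By Part (1) and the same corollary, a square gives a sublink $H(2,2;0,0)$. Let $L'$ be any one of these sublinks, and let $m$ be its number of components. All components of $L$ are unknots, so Theorem \ref{thm_BS} gives $I_L\ge v^{n-m}I_{L'}$. Since $\rho(L)=\rho(L')$, equality holds, and so $v^{-m}I_{L'}$ does not depend on $L'$. By \eqref{eq_I3} and \eqref{eq_I4}, this rational function is different for the three types of sublink. Hence only one type occurs.
\end{proof}

Write $\sK_m$ for the complete graph on $m$ vertices, $\sK_m^-$ for $\sK_m$ with one edge removed, $\sK_{r,s}$ for the complete bipartite graph, and $\sC_4$ for the $4$-cycle. The linking graphs of the eight cables studied in Section \ref{sec_cables} are as follows:
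\begin{equation}\label{eq_table}
\begin{array}{c|ccccc}
(r,s;f,g)&(2,1;1,0)&(2,2;0,0)&(2,2;1,0)&(2,2;1,1)&(2,3;0,0)\\
\text{graph}&\sK_3&\sC_4&\sK_4^-&\sK_4&\sK_{2,3}\\[2pt]\hline
(r,s;f,g)&(3,2;1,0)&(3,2;1,1)&(3,3;0,0)\\
\text{graph}&\sK_5^-&\sK_5&\sK_{3,3}
\end{array}
\end{equation}
The upper half of the table describes $\cE$. Each link in $\cE$ can be oriented so that its non-zero linking numbers are all equal. Consequently every $4$-cycle in its linking graph, with or without chords, has sign $+1$.

\begin{Proposition}\label{prop_core}
Suppose $\rho(L)<\frac{13}8$, and every vertex of the linking graph $G$ of $L$ has degree at least $2$. Then $L\in\cE$.
\end{Proposition}

\begin{proof}
We use induction on the number $n$ of components. The graph $G$ contains a cycle, so $n\ge3$ and $\rho(L)\ge\frac32$. If $n\le5$, then \eqref{eq_int} forces $\rho(L)=\frac32$, and Lemma \ref{lem_cycles}(2) applies.

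We first show that $G$ is one of the eight graphs in \eqref{eq_table}. When $G$ has a vertex $c$ of degree $2$, we denote its neighbors by $a$ and $b$. In this situation Theorem \ref{thm_disk} and Proposition \ref{prop_belt} give links $L_\pm$ with $n-1$ components such that
\begin{equation}\label{eq_sum}
\rho(L_+)+\rho(L_-)=2\rho(L)<\tfrac{13}4.
\end{equation}
There are three cases.

\smallskip
Case 1. There is a vertex $c$ of degree $2$ whose neighbors are adjacent. One of $L_\pm$ has a linking number $\pm2$, and hence has $\rho\ge2$. By \eqref{eq_sum} the other has $\rho<\frac54$, so it is a forest of unknots by Theorem \ref{thm_main}(1). Its linking graph is obtained from $G-c$ by deleting the edge $ab$. This is a forest in which every vertex other than $a$ and $b$ has degree at least $2$. So it consists either of the two isolated vertices $a,b$, or of a path from $a$ to $b$.

In the first case $G=\sK_3$. In the second case $G-c$ is a cycle, which has length $3$ or $4$ by the induction hypothesis. If the length were $4$, then $G$ would have five vertices and contain both a triangle and a square, contradicting Lemma \ref{lem_cycles}(2). Hence $G=\sK_4^-$.

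\smallskip
Case 2. There is a vertex $c$ of degree $2$ whose neighbors are not adjacent. The links $L_\pm$ have the same linking graph $G'$, obtained from $G-c$ by adding the edge $ab$, and all degrees in $G'$ are at least $2$. Their linking numbers differ only by the sign on this edge. By \eqref{eq_sum}, one of the two links has $\rho<\frac{13}8$, so it belongs to $\cE$ by induction. The other one, which we call $L^*$, then satisfies $\rho(L^*)<\frac{13}4-\frac32=\frac74$.

Suppose the edge $ab$ lies on a $4$-cycle of $G'$. This cycle has sign $+1$ for the link in $\cE$, so it has sign $-1$ for $L^*$. The corresponding $4$-component sublink of $L^*$ has $\rho<\frac74$, hence $\rho\le\frac32$ by \eqref{eq_int}. By induction it belongs to $\cE$, which is impossible as it has a $4$-cycle of sign $-1$.

So $ab$ lies on no $4$-cycle of $G'$. By the upper half of \eqref{eq_table}, either $G'=\sK_3$, or $G'=\sK_4^-$ and $ab$ joins its two vertices of degree $3$. Since $G$ is obtained by subdividing $ab$, we have $G=\sC_4$ or $G=\sK_{2,3}$.

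\smallskip
Case 3. Every vertex has degree at least $3$. The induction hypothesis applies to every sublink with $n-1$ components. So for every vertex $c$, the graph $G-c$ appears in the upper half of \eqref{eq_table}, and $n\in\{4,5,6\}$.

If $n=4$, then $G=\sK_4$. If $n=5$, then $G$ is obtained from $\sK_5$ by removing at most two disjoint edges. Removing two would leave both a square and a triangle, so $G=\sK_5$ or $\sK_5^-$ by Lemma \ref{lem_cycles}(2). If $n=6$, then $G-c\cong\sK_{2,3}$ for every $c$, and in particular $G$ has no triangles. A vertex $c$ must be adjacent to the three vertices of degree $2$ in $G-c$, and then to neither of the other two. Thus $G=\sK_{3,3}$.

\smallskip
We have shown that $G$ appears in \eqref{eq_table}. Next we arrange that all non-zero linking numbers equal $1$. Suppose first that $G$ contains a triangle. Then $n\le5$, and by Lemma \ref{lem_cycles}(2) we may assume, after possibly taking the mirror image, that all triangles have sign $+1$. Some vertex of $G$ is adjacent to all the others. Orient $L$ so that the edges at this vertex have linking number $1$. Every other edge forms a triangle with two of these, so it also has linking number $1$.

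If $G$ has no triangle, then it is complete bipartite. Choose an edge $ab$. The edges containing $a$ or $b$ form a spanning tree, and we orient $L$ so that they have linking number $1$. Every other edge forms a square with three of these, so it has linking number $1$ by Lemma \ref{lem_cycles}(1).

Corollary \ref{cor_cable} now shows that, up to mirror image, $L$ is one of the eight cables in \eqref{eq_table}. Lemmas \ref{lem_32} and \ref{lem_33} exclude the three in the lower half. Hence $L\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(2) and (3)]
By Lemma \ref{lem_E}, every extension of a link in $\cE$ has $\rho=\frac32$. It remains to show that if $L$ is not a forest of unknots and $\rho(L)<\frac{13}8$, then $L$ is such an extension.

By Theorem \ref{thm_disk}, a component of degree at most $1$ in the linking graph is a split unknot or a meridian of another component. Remove such components one at a time. Since $L$ is not a forest of unknots, the process stops at a non-empty sublink $L_0$ whose linking graph has all degrees at least $2$. Then $L$ is an extension of $L_0$, and $\rho(L_0)=\rho(L)<\frac{13}8$. By Proposition \ref{prop_core}, we have $L_0\in\cE$.
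\end{proof}

\end{document}
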